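# THE STRONG HYPER MARKOV PRIORS OF A DISCRETE HIERARCHICAL LOG-LINEAR MODEL

Claude

*Autonomous unpublished manuscript*

Bayesian inference for a multi-way table can proceed one margin at a time when the prior makes marginal and conditional probabilities independent. Massam, Liu and Dobra obtained this strong hyper Markov property for the Diaconis–Ylvisaker conjugate prior of a graphical model. In this paper, we determine all nondegenerate priors with the property, for every discrete hierarchical model and without assuming a density. For a connected model, they arise from the conjugate priors by giving arbitrary independent laws to certain highest-order interactions, which can be read from the graph. In particular, the property characterizes the conjugate family of a connected graphical model exactly when no prime component is complete. When local independence is also required, the only solutions on a connected model are the conjugate priors and the point masses, with no nondegeneracy assumption. We also give the induced density of the cell probabilities for every hierarchical model.

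**1. Introduction.** Suppose that a multinomial sample is cross-classified by finitely many variables and that the cell probabilities satisfy a hierarchical log-linear model. A prior turns these probabilities into a random table $P$. We say that $P$ *splits at* a set $A$ of variables if the $A$-marginal table is independent of the conditional table given $A$. Inference about that margin then requires only the corresponding marginal counts.

Dawid and Lauritzen [5] called a prior on a decomposable model strong hyper Markov if it splits along every decomposition of the graph, and they showed that the hyper Dirichlet law does so. Massam, Liu and Dobra [11] studied the conjugate prior of Diaconis and Ylvisaker [6] on hierarchical models. Their Theorem 3.1 carries the property over to the prime components of a graphical model.

Converse results have concerned saturated and decomposable models. Geiger and Heckerman [7] characterized the Dirichlet law among positive densities by splitting together with local independence. Bobecka and Wesołowski [2] dispensed with the density, and Massam and Wesołowski [12] characterized the hyper Dirichlet law in the same way. Splitting alone admits more solutions. For saturated models, those with positive densities were described in [7] for the $2\times2$ table and by Rusakov and Geiger [14] for larger tables. We know of no converse for a nondecomposable model.

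In this paper, we prove a necessary and sufficient condition valid for every hierarchical model (Theorem 3.2). The prior may be singular. We require only that no one-way margin be constant and that certain explicit regression contrasts not vanish almost surely. This requirement cannot be omitted, and on a connected graph without bridges it is implied by the conclusion. Under local independence it is not needed (Theorem 3.3). The proofs rest on the fact that a one-step predictive kernel commutes with conditional expectation given any set at which $P$ splits.

A second purpose is to find the exact range of the two theorems of [11]. Their Theorem 3.1 also asserts independence across the values of a separator. Their Theorem 4.1, on the induced prior, treats the free cell probabilities as a global parametrization. Neither assertion holds for every model, and we determine when each does.

Section 2 fixes the notation. Section 3 gives the independence properties and their converse. Section 4 derives the induced prior, Section 5 contains examples, and Section 6 says what remains open. The longer proofs are in the Appendix.

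## 2. The log-linear model.

2.1. *The parametrization.* Let $V$ be finite, and let $X_v$, $v\in V$, take values in $\mathcal I_v=\{0,\dots,r_v-1\}$, where $r_v\ge2$. Write $\mathcal I_A=\prod_{v\in A}\mathcal I_v$ and $\mathcal I=\mathcal I_V$. For a table $n$ on $\mathcal I$, let $n_A$ be its $A$-margin and $|n|$ its total. For a positive probability table $p$, put
$$p^n=\prod_i p(i)^{n(i)},\qquad p_{|A}(i)=p(i)/p_A(i_A),\qquad p_{B|A}=(p_B)_{|A}\quad(A\subseteq B).$$
The baseline interactions of $p$ are
$$\theta_E(i_E)=\sum_{F\subseteq E}(-1)^{|E\setminus F|}\log p(i_F,0_{V\setminus F}),\tag{2.1}$$
where $E\neq\varnothing$ and $i_E$ has no zero coordinate. A summand of $\log p$ that does not depend on some coordinate in $E$ contributes nothing to $\theta_E$.

Let $\mathcal D$ be a family of nonempty subsets of $V$ that contains the singletons and is closed under taking nonempty subsets. Its members are called *faces*, and its two-element faces are the edges of a graph $G$. The model $\mathcal M$ consists of the positive probability tables with $\theta_E=0$ for $E\notin\mathcal D$. It is graphical if every nonempty complete set of $G$ is a face.

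We identify $(\theta_D)_{D\in\mathcal D}$ with the function $\theta(i)=\log\{p(i)/p(0)\}$. This function ranges over the space $\Theta$ of sums of functions of $i_D$, $D\in\mathcal D$, that vanish at $0$, and
$$p(i)=e^{\theta(i)-k(\theta)},\qquad k(\theta)=\log\sum_i e^{\theta(i)}.$$
For a positive table $s$, the conjugate prior is
$$\pi_s(d\theta)=I(s)^{-1}p^s\,d\theta.\tag{2.2}$$
We use the following result ([6], Theorem 1; [11], Lemma 3.1). If $\ell$ is linear and $\alpha>0$, then $e^{\ell(\theta)-\alpha k(\theta)}$ is integrable if and only if it equals $p^s$ for a positive table $s$ with $|s|=\alpha$.

A *prior* is any Borel probability measure $\mu$ on $\mathcal M$, and $P$ denotes a random table with law $\mu$. Supports are taken within the positive tables. The map $p\mapsto(p_A,p_{|A})$ is a homeomorphism. Hence, if $P$ splits at $A$,
$$p,p'\in\operatorname{supp}\mu\quad\Longrightarrow\quad p_A\,p'_{|A}\in\operatorname{supp}\mu.\tag{2.3}$$

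2.2. *Collapsible sets and free faces.* For a connected component $K$ of $G\setminus A$, let $\partial K$ be the set of vertices of $A$ having a neighbor in $K$. Following Asmussen and Edwards [1], call $A$ *collapsible* if each $\partial K$ is empty or a face.

A pair $(A,B)$ is a *decomposition* if $A\cup B=V$, the intersection is empty or a face, and every face lies in $A$ or in $B$. As in [5], we allow $B=V$. A prior is *strong hyper Markov* if $P$ splits at $A$ for every decomposition $(A,B)$. Every face occurs as such an $A$, and every such $A$ is collapsible.

A component $K$ of $G\setminus A$ is *full* if $\partial K=A$. A face is *free* if it has no full component. Let $\mathcal C$ be the set of free faces and $\mathcal D^\circ=\mathcal D\setminus\mathcal C$. Free faces are maximal, so $\mathcal D^\circ$ defines a hierarchical model when $G$ has no isolated vertex. An edge is free exactly when it is a bridge.

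In a graphical model, the free faces are the complete prime components. Indeed, if $B$ is a prime component, each component of $G\setminus B$ has a complete boundary properly contained in $B$ (see [10]). Conversely, if a complete set $C$ is properly contained in $B$, each component of $G_B\setminus C$ is adjacent to all of $C$, since its boundary would otherwise be a complete separator of $G_B$.

LEMMA 2.1. *Let $K$ be a component of $G\setminus A$, let $S=\partial K$, and let $y\in\mathcal I_S$. There is a function $\psi(i_S,i_K)$ in $\Theta$, having only one- and two-factor terms, such that $\psi(x,\cdot)$ has a unique maximizer for every $x\in\mathcal I_S$. For $x=y$ the maximizer is $(1,\dots,1)$ and the maximum is $1$. For $x\ne y$ the maximizer is $(0,\dots,0)$ and the maximum is $0$.*

PROOF. Fix $v\in K$, and choose a neighbor $\gamma'\in K$ of each $\gamma\in S$. Put
$$\psi(i)=1_{\{i_v=1\}}-2\sum_{\gamma\in S}1_{\{i_\gamma\ne y_\gamma,\ i_{\gamma'}=1\}}-2\sum_{\beta\in K}1_{\{i_\beta>1\}}-2\sum_{\beta\beta'}1_{\{i_\beta\ne i_{\beta'}\}},$$
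the last sum being over the edges inside $K$. At $i_K=0$ the value is $0$. At $i_K=1$ it is $1-2\#\{\gamma:i_\gamma\ne y_\gamma\}$. Elsewhere it is at most $-1$, because $K$ is connected. □

2.3. *Nondegenerate priors.* A *contrast* on $\mathcal I_A$ is a function $u$ whose sum over any one coordinate is zero. Let $A$ be a face, $v$ a vertex in a full component of $G\setminus A$, $u$ a nonzero contrast on $\mathcal I_A$, and $\varphi$ a nonconstant function on $\mathcal I_v$. Set
$$\delta(p)=\sum_{x\in\mathcal I_A}u(x)\,E_p[\varphi(X_v)\mid X_A=x].\tag{2.4}$$
(If the component of $v$ were not full, this would vanish on all of $\mathcal M$.) We call a prior *nondegenerate* if no $P_v$ is almost surely constant and no function (2.4) is almost surely zero.

To see that this is a weak condition, relabel the levels so that $\varphi(0)\ne\varphi(1)$, and choose $y$ with $u(y)\ne0$. By Lemma 2.1, along any ray $\theta^0+t\psi$ we have $\delta\to u(y)\{\varphi(1)-\varphi(0)\}\ne0$. Thus $\delta$ is a nonzero analytic function. Every prior with a nonzero absolutely continuous part is therefore nondegenerate, and so is every prior whose support has an interior point. For binary data there are only finitely many functions (2.4), up to scale.

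## 3. The strong hyper Markov property.

3.1. *An enlargement of the conjugate family.* Consider the priors
$$\mu(d\theta)\ \propto\ p^s\prod_{C\in\mathcal C}H_C(d\theta_C)\prod_{D\in\mathcal D^\circ}d\theta_D,\tag{3.1}$$
where $s$ is a positive table and the $H_C$ are any $\sigma$-finite measures giving finite positive total mass. Lebesgue measures give $\pi_s$.

THEOREM 3.1. *In any hierarchical model, the following hold.*

(a) *Under (3.1), $P$ splits at every collapsible set. Hence, for collapsible sets $A_1\subset\dots\subset A_r$, the tables $P_{A_1},P_{A_2|A_1},\dots,P_{A_r|A_{r-1}}$ are mutually independent.*

(b) *Under $\pi_s$, $P$ splits at $A$ if and only if $A$ is collapsible. In that case $P_A$ has the conjugate law with table $s_A$ on the model whose faces are those contained in $A$.*

(c) *Under $\pi_s$, for a face $S$, the conditional distributions $P(\cdot\mid X_S=x)$, $x\in\mathcal I_S$, are mutually independent if and only if $S\cup D$ is a face for every face $D$.*

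PROOF. Let $A$ be collapsible. Write $\theta=\theta^A+\tau$, where $\theta^A$ carries the coordinates indexed by faces contained in $A$ and $\tau$ carries the others. With $Z(x)=\sum_{i:i_A=x}e^{\tau(i)}$, we have
$$p_{|A}(i)=\frac{e^{\tau(i)}}{Z(i_A)},\qquad p_A\propto e^{\eta},\qquad \eta=\theta^A+\log\frac{Z}{Z(0)}.\tag{3.2}$$
By (2.1), $\tau$ and $p_{|A}$ determine each other.

The function $Z$ is a product, over the components $K$ of $G\setminus A$, of functions of $x_{\partial K}$. Every nonempty subset of $\partial K$ is a face and has a full component, namely the one containing $K$. Thus $\eta-\theta^A$ depends only on $\tau$ and has nonzero coordinates only in $\mathcal D^\circ$. The change of variables $(\theta^A,\tau)\mapsto(\eta,\tau)$ therefore preserves the product measure in (3.1). Since $p^s=p_A^{s_A}p_{|A}^s$, we obtain (a) and the law of $P_A$ in (b).

Suppose next that $P$ splits at $A$ under $\pi_s$. Taking $p'$ uniform in (2.3) shows that $\log p_A\in\Theta+\mathbb R$ for all $p\in\mathcal M$. Let $S=\partial K\neq\varnothing$, and take $\theta=t\psi$ from Lemma 2.1 with $y=(1,\dots,1)$. Then $t^{-1}\log p_A\to1_{\{i_S=y\}}-1$. The limit lies in $\Theta+\mathbb R$ and has a nonzero $S$-interaction, so $S$ is a face. This proves (b).

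For (c), let $\theta^x$ be the baseline parameter of $p(\cdot\mid x)$. If the condition on $S$ holds, then $(\theta^x)_x$ is a linear reparametrization of $\tau$ ranging over a product space, and $p_{|S}^s$ factors over $x$. If it fails, there is a face $D$ disjoint from $S$ with $S\cup D\notin\mathcal D$. The alternating sum of $\theta^x_D(1,\dots,1)$ over $x\in\{0,1\}^S$ is then $\theta_{S\cup D}(1,\dots,1)=0$. Independent variables with a constant sum are constant, whereas $\theta_D^0=\theta_D$ has a density. □

For a perfect sequence $B_1,\dots,B_r$ of prime components, the sets $A_l=B_1\cup\dots\cup B_l$ are collapsible. Part (a) then gives the independence between components in Theorem 3.1 of [11]. The further independence across separator values stated there needs condition (c) within $B_l$. For instance, take the cliques $abe,bc,cd,da$, with $B_1=abe$ and $B_2=abcd$. All the conditional distributions of $(X_c,X_d)$ given $(X_a,X_b)$ share the random parameter $\theta_{cd}$, so they are dependent.

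The proof also shows that, for a free face $C$, the parameter $\theta_C$ is a function of $p_C$, while the other free interactions are functions of $p_{|C}$. Consequently,
$$\text{if $P$ splits at every face, the $\theta_C$, $C\in\mathcal C$, are mutually independent.}\tag{3.3}$$
Under $\pi_s$ their joint density is positive and continuous, because $\log p^s$ is Lipschitz in $\theta$. By (3.3) this density is everywhere a product. So (3.1) has an equivalent description: *the free interactions are independent with arbitrary laws, and the conditional law of the other parameters given them is that of $\pi_s$.*

3.2. *The converse.* We need three lemmas, proved in the Appendix. The *total* of a Dirichlet law is the sum of its parameters.

LEMMA 3.1. *If a nondegenerate prior on a saturated two-way table splits at both variables, then both margins are Dirichlet, with the same total.*

LEMMA 3.2. *Let $G$ be connected, with $|V|\ge2$. If a nondegenerate prior splits at every face, then the $P_A$, $A\in\mathcal D^\circ$, are Dirichlet with a common total.*

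LEMMA 3.3. *Let $G$ have no isolated vertex, and let $\mathcal D'$ be $\mathcal D^\circ$ or $\mathcal D$. Suppose that $P$ splits at every face and that the $P_A$, $A\in\mathcal D'$, are Dirichlet with a common total. Then $\mu$ has the form (3.1), and it has the form (2.2) if $\mathcal D'=\mathcal D$. Among such priors, $\mu$ is determined by the individual laws of the $P_A$, $A\in\mathcal D$.*

These lemmas lead to our main result.

THEOREM 3.2. *Let $\mu$ be a nondegenerate prior on a hierarchical model. The following are equivalent.*

(i) *$\mu$ is strong hyper Markov.*

(ii) *$P$ splits at every face.*

(iii) *$P$ splits at every collapsible set.*

(iv) *For every face $A$, the predictive distribution of $X_A$ given a table of counts $n$ depends only on $n_A$.*

(v) *The margins of $P$ on the connected components of $G$ are independent, and each has a law of the form (3.1).*

If $G$ is connected, has at least two vertices and has no bridge, then every prior (3.1) is nondegenerate. Indeed, its support is then invariant under adding one- and two-factor terms to $\theta$, and the argument of Section 2.3 applies. In this case, (3.1) is exactly the class of nondegenerate strong hyper Markov priors.

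COROLLARY 3.1. *Let $G$ be connected. The conjugate priors are the only nondegenerate strong hyper Markov priors if and only if there is no free face. For a graphical model, this means that no prime component is complete.*

PROOF. Sufficiency follows from Theorem 3.2. If $C$ is free, multiply $\pi_s$ by a continuous nonconstant function of $\theta_C$ bounded between two positive constants, and normalize. The result is nondegenerate and of the form (3.1). It is not conjugate, since the logarithm of a ratio of two conjugate densities is convex or concave, and so is constant if bounded. □

3.3. *Local independence.* Call $\mu$ *locally independent* if, for every maximal face $C$ and every nonempty $A\subsetneq C$, the distributions $P_{C|A}(\cdot\mid x)$, $x\in\mathcal I_A$, are mutually independent.

THEOREM 3.3. *Let $G$ be connected, with $|V|\ge2$, and let $\mu$ be any prior. Then $\mu$ is locally independent and splits at every face if and only if it is a conjugate prior (2.2) or a point mass.*

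3.4. *Connection with previous work.* For $\pi_s$, the splitting in Theorem 3.1 is an instance of the known factorization of conjugate priors along cuts; see Piccioni [13] and Consonni and Veronese [4]. Piccioni's Gibbs sampler recovers the conjugate prior from its margins, which is close to the case $\mathcal D'=\mathcal D$ of Lemma 3.3. The freedom to change the law of the odds ratios of a saturated table appears in [7, 14] and in Byrne and Dawid [3]. Our principal contribution is the necessity of (v) in Theorem 3.2.

In a saturated model the only free face is $V$, and Theorem 3.2 answers the question of [7, 14] without densities. Theorem 3.3 extends the characterization of the hyper Dirichlet law in [12] to connected hierarchical models.

For a $2\times2$ table with a fixed odds ratio different from $1$, Theorem 3.2 reduces to the characterization of generalized beta laws of the second kind by Kołodziejek, Letac, Piccioni and Wesołowski [9], in the coordinates of [8]. Gyotoku, Sasada and Wesołowski [8] extended that result to trees. Their laws of the second kind with positive edge weights are the priors (3.1) on binary tree models with each $H_C$ a point mass.

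**4. The induced prior on the cell probabilities.** For a cell $i$, write $V(i)=\{v:i_v\ne0\}$. Let $J$ be the set of cells for which $V(i)$ is a face. The cell probability parameter of [11] is $z=(p(j))_{j\in J}$. Define the Euler characteristic
$$\chi(i)=\sum_{D\in\mathcal D,\ D\subseteq V(i)}(-1)^{|D|-1}.$$
Given $z\in(0,\infty)^J$ and $t>0$, define $\theta\in\Theta$ by substituting $p(0)=t$ and $p(j)=z_j$ in (2.1) for each face. Put $p_{z,t}=te^\theta$. By Möbius inversion this table has the prescribed entries on $J\cup\{0\}$, and
$$p_{z,t}(i)=c_i(z)\,t^{1-\chi(i)}$$
for a Laurent monomial $c_i$. The members of $\mathcal M$ with parameter $z$ thus correspond to the positive roots of
$$\Phi_z(t):=\sum_i c_i(z)\,t^{1-\chi(i)}=1.\tag{4.1}$$

THEOREM 4.1. *In any hierarchical model, the density of $z$ under $\pi_s$ is, almost everywhere,*
$$\frac1{I(s)\prod_{j\in J}z_j}\ \sum_{t>0:\ \Phi_z(t)=1}\frac{p_{z,t}^{\,s}}{|t\Phi_z'(t)|}.\tag{4.2}$$
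*If $\chi(i)\le1$ for all $i$, the map $\theta\mapsto z$ is injective. Otherwise the sum has exactly two terms for almost every $z$ in the range. For a graphical model, the map is injective if and only if $G$ is complete.*

PROOF. Index the coordinates of $\theta$ by $J$. Then $\log z=B\theta-k(\theta)\mathbf1$, where $B$ is unitriangular and $(B^{-1}\mathbf1)_j=(-1)^{|V(j)|-1}$. Hence
$$\det\frac{\partial\log z}{\partial\theta}=1-\langle\nabla k,B^{-1}\mathbf1\rangle=\sum_ip(i)\{1-\chi(i)\}=t\Phi_z'(t),$$
in agreement with (4.14) of [11]. This analytic function tends to $1$ as $p(0)\to1$, so its zero set is null. Changing variables and summing over preimages gives (4.2).

If $\chi\le1$, then $\Phi_z$ is strictly increasing. Otherwise it is strictly convex in $\log t$ and tends to infinity at both ends. In that case (4.1), when solvable, has two roots unless $z$ is a critical value, and the critical values form a null set. Finally, two nonadjacent vertices give a cell with $\chi=2$, while the saturated model has $\chi\le1$. □

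Theorem 4.1 of [11] retains one term of (4.2), which accounts for the whole density only in the injective case. For two independent binary variables with success probabilities $a$ and $b$, for example, $z=(a(1-b),(1-a)b)$ is unchanged by $(a,b)\mapsto(1-b,1-a)$.

## 5. Examples.

EXAMPLE 5.1. A cycle of length at least four has no free face. Neither does a rectangular lattice with at least two rows and two columns, nor the model omitting only the highest-order interaction among three or more variables. In all these models, a nondegenerate strong hyper Markov prior must be conjugate.

For the Czech Autoworkers data, [11] reports the decomposable model $bc|ace|ade|f$, the graphical model $ac|bc|be|ade|f$ and the hierarchical model $ac|bc|ad|ae|ce|de|f$. Their sets of free faces are $\{bc,ace,ade,f\}$, $\{ade,f\}$ and $\{bc,f\}$, respectively.

EXAMPLE 5.2. Nondegeneracy cannot be omitted from Theorem 3.2, nor replaced by the condition that $\theta$ lie in no affine hyperplane. Take three ternary variables without three-factor interaction. Let $f=(1,2,-3)$ and $g=(5,-4,-1)$, so that $\sum f=\sum g=\sum fg=0$. Let $T_1,T_2,T_3$ be independent and uniform on $(-1/15,1/15)$, and set
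$$P(x,y,z)=\tfrac1{27}\{1+T_1f(x)g(y)\}\{1+T_2f(y)g(z)\}\{1+T_3f(z)g(x)\}.$$
The one-way margins are uniform. Each two-way margin is a function of one $T_l$, and the corresponding conditional table is a function of the other two. Thus $P$ splits at every face. Its law is singular, although the model has no free face.

The nine numbers $f(x)g(y)$ are distinct. Expanding in $t$ shows that the functions $\log\{1+tf(x)g(y)\}$, together with the constants, span all functions of $(x,y)$. Hence $\theta$ lies in no affine hyperplane.

**6. Further developments.** We have not classified the degenerate strong hyper Markov priors that lack local independence. Example 5.2 shows that such priors exist even when there is no free face, and that they need not come from a log-linear submodel. We also leave open the Gaussian counterpart of Corollary 3.1.

## APPENDIX

**A.1. Predictive kernels.** For a table $n$ of nonnegative integers, let $E_n$ denote expectation under the posterior proportional to $p^n\mu(dp)$. Put $q_n=E_nP$. With $e_i$ the unit table at $i$, define
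$$M_n\varphi(i)=\sum_jq_{n+e_i}(j)\varphi(j).$$
We say that $M_n$ *acts as* $\lambda$ on $\varphi$ if $M_n\varphi-\lambda\varphi$ is constant. Averaging under $q_n$ shows that it acts as $\lambda$ on all functions exactly when
$$q_{n+e_i}=\lambda e_i+(1-\lambda)q_n\qquad\text{for all }i.\tag{A.1}$$
Let $E_q^A$ denote conditional expectation given $X_A$ under a probability table $q$. For a positive probability table $a$, a statement holds *for $n$ near $a$* if, for some $\varepsilon>0$, it holds whenever $|n|>1/\varepsilon$ and $\|n/|n|-a\|<\varepsilon$.

LEMMA A.1. (a) *$M_n$ is self-adjoint on $L^2(q_n)$. If $P$ splits at $A$, then $M_n$ commutes with $E^A_{q_n}$. Its restriction to functions of $X_A$ is then the kernel $M^A_m$ constructed from the law of $P_A$ and the counts $m=n_A$.*

(b) *If $|n|\to\infty$ and $n/|n|\to p\in\operatorname{supp}\mu$, then $q_n\to p$.*

PROOF. The expression $q_n(i)q_{n+e_i}(j)=E_n[P(i)P(j)]$ is symmetric in $i$ and $j$. If $P$ splits at $A$, the identity $p^n=p_A^{n_A}p_{|A}^n$ shows that the posterior of $P_A$ is obtained by updating its own law with $n_A$. The functions of $X_A$ therefore form an invariant subspace of $M_n$. A self-adjoint operator commutes with the orthogonal projection onto an invariant subspace, which proves (a).

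For (b), the functions $r\mapsto r^{n/|n|}$ converge uniformly on the closed simplex to $r^p$, whose unique maximizer is $p$. Given a neighborhood $U$ of $p$, there are thus a neighborhood $U'$ of $p$ and constants $0<c<c'$ such that these functions are eventually at most $c$ off $U$ and at least $c'$ on $U'$. The posterior mass off $U$ is at most $(c/c')^{|n|}/\mu(U')$, which tends to zero. □

The next lemma is a local form of W. E. Johnson's sufficientness argument (see Zabell [16]).

LEMMA A.2. *Let $P$ be a nonconstant random positive probability vector. Suppose that (A.1) holds for $n$ near some $a$, with $\lambda=\lambda_N$ depending only on $N=|n|$. Then $P$ is Dirichlet, and its total $\alpha$ satisfies $\lambda_N=1/(N+\alpha+1)$ for large $N$.*

PROOF. We have $\lambda_N<1$ by positivity of $q_{n+e_i}$. Also $\lambda_N>0$, because
$$q_{n+e_i}(i)-q_n(i)=\operatorname{Var}_n(P(i))/q_n(i).$$
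Computing $q_{n+e_i+e_j}$ in both orders, for $i\ne j$, gives $\lambda_{N+1}=(1-\lambda_{N+1})\lambda_N$ for large $N$. Thus $\lambda_N=1/(N+\alpha+1)$ for some real $\alpha$. By (A.1), for $n$ near $a$, the vector $(|n|+\alpha)q_n-n$ is unchanged when $n$ is replaced by $n+e_i$.

Let $\varepsilon$ describe the region in which this holds. Choose a positive integer vector $g$ such that $g$ and all the $g+e_i$, after normalization, lie within $\varepsilon/2$ of $a$. Let $\Gamma$ be the additive semigroup they generate, and let $n_0$ be a large multiple of $g$. By adding one generator at a time, we can reach every point of $n_0+\Gamma$ from $n_0$ by unit steps inside the region. Along these paths
$$q_n=(\sigma+n)/(\alpha+|n|)$$
for a fixed vector $\sigma$ with $|\sigma|=\alpha$ and $\sigma+n_0>0$.

Multiplying the predictive probabilities along a path shows that, for $h\in\Gamma$, the moment $E_{n_0}P^h$ is that of the Dirichlet law with parameter $\sigma+n_0$. These are all the joint moments of the bounded variables $P^g$ and $P^{g+e_i}$, whose ratios give $P$. So the posterior at $n_0$ is this Dirichlet law. The prior therefore has density proportional to $\prod_ip(i)^{\sigma(i)-1}$, and integrability forces $\sigma>0$. □

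**A.2. Proof of Lemma 3.1.** Call the variables $X$ and $Y$. Measures are row vectors and functions are column vectors. For a stochastic matrix $\kappa$, write $[\eta,\kappa]$ for the table $\eta(x)\kappa(x,y)$, whose margins are $\eta$ and $\eta\kappa$.

Let $\Sigma$ be the support of $P$. Let $\mathcal S$ and $\mathcal K$ be the supports of $P_X$ and of the conditional matrix of $Y$ given $X$. Then $\Sigma=\{[a,\kappa]:a\in\mathcal S,\ \kappa\in\mathcal K\}$. Stars denote the corresponding objects with $X$ and $Y$ exchanged. Nondegeneracy gives:

(N) For every nonzero contrast $u$ on the values of $X$, the vectors $u\kappa$, $\kappa\in\mathcal K$, span all contrasts on the values of $Y$. The same holds with $X$ and $Y$ exchanged.

*Step 1: both margins have full support.* Say that $q\in\Sigma$ *fits* a positive table $\xi$ if it maximizes $\langle\xi,\log q\rangle$ over $\Sigma$. Define fits in $\mathcal S$ and $\mathcal S^*$ in the same way. Fits exist, because the objective tends to $-\infty$ at the boundary of the simplex.

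Since $\Sigma$ is a product, $[a,\kappa]$ fits $\xi$ exactly when $a$ fits $\xi_X$ and $\kappa$ maximizes $\langle\xi,\log\,\cdot\,\rangle$ over $\mathcal K$. By symmetry, $a\kappa$ then fits $\xi_Y$. By Gibbs' inequality, $\kappa$ maximizes $\langle[\eta,\kappa],\log\,\cdot\,\rangle$ for every $\eta\ge0$. We obtain two rules.

(F1) If $a$ fits $\eta$ and $\kappa\in\mathcal K$, then $[a,\kappa]$ fits $[\eta,\kappa]$, and $a\kappa$ fits $\eta\kappa$.

(F2) If $[a,\kappa]$ fits $\xi$, $\eta\ge0$, and $a'$ fits $\xi_X+\eta$, then $[a',\kappa]$ fits $\xi+[\eta,\kappa]$, and $a'\kappa$ fits $\xi_Y+\eta\kappa$.

Call $u$ a *residual at $a$* if $a+u$ is a positive probability vector fitted by $a$. By (F1), $u\kappa$ is then a residual at $a\kappa$. We claim that, if $a,a'\in\mathcal S$, $\kappa\in\mathcal K$, and $w$ is any residual at $b=a\kappa$, then
$$\langle w,\log(a'\kappa)-\log(a\kappa)\rangle=0.\tag{A.2}$$

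Let $\kappa^*$ be the conditional matrix of $X$ given $Y$ in $[a,\kappa]$, and put $R=\kappa^*\kappa$. By the symmetric form of (F1), the table $\xi(x,y)=(b+w)(y)\kappa^*(y,x)$ is fitted by $[a,\kappa]$. It satisfies $\xi_Y=b+w$ and $\xi_X\kappa=b+wR$.

Choose $c$ such that $\eta=ca'-\xi_X\ge0$. For $0\le t\le1$, choose a fit $a_t$ of $\xi_X+t\eta$, with $a_0=a$ and $a_1=a'$. By (F2) and (F1), $b_t=a_t\kappa$ fits both $b+w+t\eta\kappa$ and $b+wR+t\eta\kappa$. Put $h(\zeta)=\max_{b'\in\mathcal S^*}\langle\zeta,\log b'\rangle$. The convex Lipschitz functions
$$t\mapsto h(b+w+t\eta\kappa),\qquad t\mapsto h(b+wR+t\eta\kappa)$$
have the common subgradient $\langle\eta\kappa,\log b_t\rangle$ at every $t$. Their difference $\langle w-wR,\log b_t\rangle$ is therefore constant. This proves (A.2) with $w-wR$ in place of $w$.

By (F1), each $wR^j$ is also a residual at $b$. Applying the last conclusion to these residuals and summing gives (A.2) with $w-wR^j$ in place of $w$. Since $R$ is a positive stochastic matrix and $w$ has sum zero, $wR^j\to0$. The claim follows.

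Suppose now that $\mathcal S$ or $\mathcal S^*$ has a nonzero residual. By (N) and (F1), the residuals of $\mathcal S$ span all contrasts. Applying (A.2) to their images under $\kappa$, and using linearity, we get
$$\langle u\kappa,\log(a'\kappa)-\log(a\kappa)\rangle=0$$
for every contrast $u$, all $a,a'\in\mathcal S$ and all $\kappa\in\mathcal K$. Take $u=a'-a$. As the logarithm is strictly increasing, $a'\kappa=a\kappa$ for all $\kappa$, and (N) gives $a'=a$. This makes $P_X$ constant, a contradiction.

All residuals therefore vanish, so $\mathcal S$ and $\mathcal S^*$ are the whole open simplices. In particular, $\Sigma$ is invariant under positive rescaling of rows and columns, followed by normalization.

*Step 2: the marginal kernels are scalar.* Call a positive probability vector *generic* if no two nonconstant indicator functions are uncorrelated under it. This excludes the zeros of finitely many nonzero polynomials. We show that, for generic $a$ and $m$ near $a$, the kernel $M_m^X$ acts as a single number $\lambda(m)$ on all functions.

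Otherwise there are counterexamples $m_j$ with $|m_j|\to\infty$ and $m_j/|m_j|\to a$. Restrict $M^X_{m_j}$ to the functions with predictive mean zero, and subtract the scalar that makes the trace zero. Extend by zero on the constants, and normalize to norm one. A subsequence converges to an operator $W\ne0$. By Lemma A.1, $W$ is self-adjoint on $L^2(a)$, and it satisfies $W1=0$ and $\operatorname{tr}W=0$.

For $q=[a,\kappa]\in\Sigma$, rounding within rows gives integer tables $n_j$ with $X$-margin $m_j$ and $n_j/|n_j|\to q$. By Lemma A.1 and passage to the limit, $W$ commutes with the restriction of $E_q^XE_q^Y$ to functions of $X$. This restriction is $\kappa\kappa^*$. Its range is that of $\kappa$, because $\kappa^*$ is the adjoint of $\kappa$.

Fix $\kappa\in\mathcal K$. By Step 1, for every positive column vector $z$, the matrix
$$\kappa^z(x,y)=\kappa(x,y)z(y)/(\kappa z)(x)$$
belongs to $\mathcal K$. Let $z\to e_y+te_{y'}$, where $y\neq y'$ and $t>0$. The operator $\kappa^z(\kappa^z)^*$ converges to that of the limiting two-column table, since the contribution of any other column is bounded by its entries in $\kappa^z$. Hence $W$ preserves the span of $1$ and
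$$g_t=\frac1{1+t\rho},\qquad \rho=\frac{\kappa(\cdot,y')}{\kappa(\cdot,y)}.$$

If $\rho$ is nonconstant, the centered $g_t$ are thus eigenvectors of $W$. They are strictly decreasing functions of $\rho$, so they are positively correlated and have the same eigenvalue. Distinct values of $\rho$ give distinct poles in $t$, so the $g_t$ span all functions of $\rho$. These include a nonconstant indicator. Since $a$ is generic, the eigenvalue is the same for all $\kappa,y,y'$. There is consequently one eigenspace $U$ of $W|_{1^\perp}$ such that $U+\mathbb R$ contains every ratio $\rho$.

For $z\ge0$, $z\ne0$, put
$$F_z=1^\perp\cap\{\varphi/(\kappa z):\varphi\in\operatorname{range}\kappa\}.$$
This space has dimension $\operatorname{rank}\kappa-1$ and varies continuously with $z$. It is $W$-invariant for $z>0$, and hence for all $z$. The orthogonal projections onto $F_z$ and $U$ therefore commute. The trace of their product is $\dim(F_z\cap U)$, which is thus continuous and so constant. At $z=e_y$ we have $F_z\subseteq U$. Taking $z=\mathbf1$ gives $\operatorname{range}\kappa\subseteq U+\mathbb R$.

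By (N), these ranges span all functions. Hence $U=1^\perp$, and $\operatorname{tr}W=0$ forces $W=0$, a contradiction.

*Step 3: the scalar depends only on the sample size.* By (N), some $q\in\Sigma$ is not the product of its margins. A positive matrix can be rescaled to have any positive probability vectors as its margins [15], and rescaling preserves odds ratios. By Step 1, we may therefore take $q$ to have generic margins $a$ and $b$. Step 2 gives scalars $\lambda(m)$ for $m$ near $a$ and $\lambda^*(m')$ for $m'$ near $b$.

If $|m|=|m'|=N$, the real table
$$Nq+(m-Na)\otimes b+a\otimes(m'-Nb)$$
has margins $m$ and $m'$. Round its entries outside the last row and column, and adjust the others to retain the margins. After shrinking the regions around $a$ and $b$, this gives a positive integer table $n$ as near to $q$ as we wish. By Lemma A.1(b), $q_n$ is not a product.

Choose a function $\varphi$ of $Y$ for which $E^X_{q_n}\varphi$ is nonconstant. By Lemma A.1(a), $M_n$ acts on $E^X_{q_n}\varphi$ both as $\lambda(m)$ and as $\lambda^*(m')$. These numbers are therefore equal for all such $m,m'$, and depend only on $N$. Lemma A.2, applied to both margins, completes the proof. □

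**A.3. Proof of Lemma 3.2.** The margin of $P$ on each edge satisfies the hypotheses of Lemma 3.1. Since $G$ is connected, the $P_v$ are Dirichlet with a common total $\alpha$. Put $\lambda_N=1/(N+\alpha+1)$.

We use induction on $|A|$. Let $A\in\mathcal D^\circ$ have at least two elements, and let $v$ lie in a full component of $G\setminus A$. By the induction hypothesis, $M_n$ acts as $\lambda_{|n|}$ on all functions of $X_B$, $B\subsetneq A$. It does so on functions $\varphi$ of $X_v$ as well, and hence on $E^A_{q_n}\varphi$ by Lemma A.1(a).

Consider the functions of the $X_B$, $B\subsetneq A$, together with all $E_p^A\varphi$, $p\in\operatorname{supp}\mu$. They span the functions of $X_A$, since a nonzero vector annihilating them would be a contrast for which (2.4) vanishes almost surely. Finitely many points $p^1,\dots,p^r$ suffice for this spanning. By (2.3), we may choose them to have the same $A$-margin $a$.

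For $m$ near $a$, rounding gives integer tables $n^l$ near $p^l$ with $n^l_A=m$. By Lemma A.1(b), the spanning persists when each $p^l$ is replaced by $q_{n^l}$. All the $M_{n^l}$ restrict to $M_m^A$, which therefore acts as $\lambda_{|m|}$ on every function. By Lemma A.2, $P_A$ is Dirichlet with total $\alpha$. □

**A.4. Proof of Lemma 3.3.** Let $\alpha$ be the common total, and consider the locally finite measure $\nu=e^{\alpha k}\mu$ on $\Theta$. Fix $A\in\mathcal D'$, and let $\sigma$ be the Dirichlet parameter of $P_A$. In the coordinates (3.2), $\eta$ is independent of $\tau$ and has density proportional to $e^{\langle\sigma,\eta\rangle}p_A(0)^\alpha$. Since $e^{-k}=p_A(0)/Z(0)$, the measure $\nu$ is the product of $e^{\langle\sigma,\eta\rangle}d\eta$ and a measure in $\tau$. Consequently,
$$\nu(B+w)=e^{\langle\sigma,w\rangle}\nu(B)$$
for every Borel set $B$ and every $w\in\Theta$ depending only on $i_A$.

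Write $\theta=(\theta',\theta'')$, where $\theta'$ carries the coordinates in $\mathcal D'$. The translations above generate all translations of $\theta'$. Since $\nu$ is nonzero and locally finite, their multipliers combine into $e^{\ell(w)}$ for a single linear form $\ell$. Thus $e^{-\ell(\theta')}\nu$ is translation invariant in $\theta'$. Uniqueness of Lebesgue measure gives
$$\mu(d\theta)=e^{\ell(\theta')-\alpha k(\theta)}\,d\theta'\,H(d\theta'')$$
for some measure $H$.

The integral in $\theta'$ is finite for some $\theta''$. It is then finite for $\theta''=0$, because $k(\theta',\theta'')-k(\theta',0)$ is bounded in $\theta'$. The integrability criterion of Section 2.1, applied to $\mathcal D'$, gives a positive table $s$ with $|s|=\alpha$ and $\ell(\theta')=\sum_is(i)\theta'(i)$.

The conditional law of $\theta'$ given $\theta''$ is therefore that of $\pi_s$. If $\mathcal D'=\mathcal D$, this says that $\mu=\pi_s$. Otherwise (3.3) and the description following it give (3.1). Finally, the laws of the $P_A$ determine $\alpha$, $\ell$ and the law of each free interaction, and hence determine $\mu$. □

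**A.5. Proof of Theorem 3.2.** Theorem 3.1(a), applied to each component, gives (v)$\Rightarrow$(iii). The implications (iii)$\Rightarrow$(i)$\Rightarrow$(ii) follow from Section 2.2, and (ii)$\Rightarrow$(iv) follows by factoring the likelihood.

Assume (iv), and fix a face $A$. For a table $h$ of nonnegative integers on $\mathcal I_A$, the polynomial $P_A^hP^n$ is a sum of monomials $P^{n'}$ with $n'_A=n_A+h$. Induction on $|h|$ therefore gives
$$E[P_A^hP^n]=c(n_A,h)\,E[P^n]$$
for some numbers $c(m,h)$. Expanding $P_A^m$ in the same way gives $c(m,h)=EP_A^{m+h}/EP_A^m$. Thus, with $m=n_A$ and $\gamma_n=EP^n/EP_A^m$,
$$E\big[P_A^h\,P_A^m\,(P_{|A}^n-\gamma_n)\big]=0\qquad\text{for all }h.$$
Polynomials are dense in the continuous functions on the simplex, and $P_A^m>0$. Hence $E[P_{|A}^n\mid P_A]=\gamma_n$ for every $n$. As $P_{|A}$ is bounded, it is independent of $P_A$. This proves (ii).

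Assume (ii). An isolated vertex is a free face, so its margin has a law of the form (3.1), and (ii) makes it independent of the other components. Let $V_1$ be a component with at least two vertices. Lemmas 3.2 and 3.3 show that $P_{V_1}$ has a law of the form (3.1).

Now condition on an event of positive probability determined by the other components. For each face $A\subseteq V_1$, this event is determined by $P_{|A}$. The conditioning therefore preserves both the law of $P_A$ and the splitting at $A$. By the uniqueness in Lemma 3.3, it preserves the law of $P_{V_1}$. Each component is thus independent of the others, which proves (v). □

**A.6. Proof of Theorem 3.3.** Point masses have both properties. So does $\pi_s$, by Theorem 3.1 applied to $\mathcal M$ and to the saturated model on each maximal face.

Conversely, write a maximal face $C$ as a disjoint union of nonempty sets $A$ and $B$. The margin $P_A$ and the rows of $P_{C|A}$ are mutually independent. They remain so under every posterior, because $P$ splits at $C$ and the likelihood factors. The same holds for $B$.

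For distinct cells $c=(x,y)$ and $c'=(x',y')$ of $\mathcal I_A\times\mathcal I_B$, put
$$r_n(c,c')=\frac{E_n[P_C(c)P_C(c')]}{E_nP_C(c)\,E_nP_C(c')}.$$
If $x\ne x'$, this equals the corresponding ratio for $P_A$, which depends only on $x,x'$ and $n_A$. If $y\ne y'$, it depends only on $y,y'$ and $n_B$. Comparing pairs that differ in both coordinates shows that all these ratios have a common value $1-\lambda$.

This value is a function of $n_A$ alone and of $n_B$ alone. Any two margins with equal totals arise from one table, so $\lambda$ depends only on $|n|$. Thus (A.1) holds for $P_C$. By Lemma A.2, $P_C$ is constant or Dirichlet.

Two maximal faces sharing a vertex $v$ have the same margin $P_v$. Their tables are therefore both constant, or both Dirichlet with the same total. By connectedness, one alternative holds for all maximal faces. In the first case $P$ is constant, since the margins on the faces form the mean parameter of the model. In the second case Lemma 3.3, with $\mathcal D'=\mathcal D$, gives $\mu=\pi_s$. □
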